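\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}^3}
\newcommand{\s}{\bm{s}}
\newcommand{\x}{\bm{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}

\title{The Exact Price of Monotone Rewards\\ in Recommender Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recommendation platforms commonly pay creators by rules whose total payout never falls when content improves. Yao et al.\ (2023) showed that such \emph{merit-based monotone mechanisms} can lose a $1/(K+1)$ fraction of the optimal welfare when users view $K$ items, a bound that vanishes for long lists. We determine the true loss. When the $K$ positions receive equal attention, we give the best guarantee of a monotone mechanism exactly for every $K$. It equals $1/2,\,3/5,\,11/17,\,47/71,\dots$, is always below $3/4$, and tends to $3/4$. The loss is forced at a unique equilibrium in strictly dominant strategies, and an explicit monotone mechanism loses no more at any coarse correlated equilibrium of any cost-free environment. For arbitrary attention weights on $K$ positions, we improve $1/(K+1)$ to $1/(2\ln K+5)$ and show that the constant $2$ is optimal. Finally, for each attention profile we give a formula for the optimal price of anarchy of monotone mechanisms and a mechanism that attains it.
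\end{abstract}

\section{Introduction}

The way a recommendation platform pays its creators shapes what they produce. If a popular topic pays well even when it is crowded, creators flock to it and smaller audiences go unserved. \citet{yao2023rethinking} traced this failure to an axiom they call monotonicity: the total reward generated by a user does not decrease when some content becomes more relevant to her. They exhibited an environment in which every merit-based monotone mechanism (the class $\MM$) has a unique equilibrium, whose welfare is at most $\frac{K}{K+1}+O(\frac1n)$ times the optimum. Here $n$ is the number of creators and $K$ is the number of positions that users look at. They also showed that a Backward Rewarding Mechanism, which need not be monotone, makes the optimum an equilibrium.

That bound leaves open how much monotonicity matters. It gives a loss of $9\%$ for ten positions and $1\%$ for a hundred, so a platform might hope to keep its payment rule and show longer lists. We show that this hope is unfounded. A monotone rule faces two conflicting demands. To attract several creators to a small audience, it must pay that audience's creators a large total. Monotonicity then obliges it to pay at least as much per user on a saturated topic, where further creators add nothing.

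We quantify this conflict in three theorems, all in the cost-free setting of the original impossibility result.
\begin{enumerate}
\item With equal attention on $K$ positions, the best guarantee within $\MM$ is an explicit rational number $\gamma_K<3/4$. It is the same for the best and the worst equilibrium (Theorem~\ref{thm:flat}).
\item For arbitrary attention on $K$ positions, the loss is at least $1/(2\ln K+5)$, and this is asymptotically optimal. In environments with orthogonal topics, the kind used by Yao et al., we find the optimal replacement for $K/(K+1)$ for every $K$ (Theorem~\ref{thm:uniform}).
\item For every attention profile, we determine the optimal worst-equilibrium guarantee of $\MM$, both for orthogonal topics and for all environments (Theorem~\ref{thm:general}).
\end{enumerate}

\section{Related Work}

\citet{benporat2018} studied recommendation with strategic providers and proposed the Shapley mediator. Equilibria of creator competition under fixed incentives were analyzed by \citet{hron2023} and \citet{jagadeesan2023}. \citet{yao2023bad} proved that engagement rewards lose $O(1/\log K)$ of a different, random-utility welfare. Later work considers other instruments and models, such as platform-side interventions \citep{yao2024user}, rank-based contests \citep{golrezaei2026} and spillovers \citep{ohayon2026}. The closest work is \citet{yao2023rethinking}. We take from it the model, the axioms, the trend-versus-niche construction, and the backward rewarding mechanisms with their congestion-game interpretation. We know of no earlier improvement of its Theorem~1.

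Our methods draw on utility design for resource allocation. \citet{vetta2002} proved a general guarantee of $1/2$, and \citet{gairing2009} found the optimal rule for covering games. \citet{paccagnan2020} expressed the optimal price of anarchy for each $n$ as a linear program whose worst cases have two actions per agent. Our condition \eqref{eq:smooth} is their dual constraint, a form of smoothness \citep{roughgarden2015}, and our layered environments are symmetrized versions of their instances. \citet{chandan2021} solved the program by a recursion for the welfare function $\min(k,K)$ and obtained $1-K^Ke^{-K}/K!$, which tends to $1$. We adapt that recursion to monotone rules, for which the limit is $3/4$. Games in which each agent selects one resource were studied by \citet{kleinberg2011} and \citet{marden2014}, and condition \eqref{eq:topic} follows their line of argument.

A linear program of this kind produces one bad equilibrium, whereas we need all equilibria to be bad. Limits on the best equilibrium are known for budget-balanced rules \citep{marden2013} and for covering games \citep{ramaswamy2017}. Monotone rules need not be budget-balanced. The idea of making a bad profile dominant comes from price-of-stability bounds for congestion games \citep{christodoulou2005,christodoulou2016}. Our main technical step is to show that truncated Poisson weights achieve this for all monotone rules at once, with no loss in the constant.

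\section{The Model of Creator Competition}

We use the content creator competition game of \citet{yao2023rethinking}.

\begin{enumerate}
\item \textbf{Environments.} An environment consists of a distribution of users $\x$, an action set $\mathcal S_i$ for each creator $i\in[n]$, and matching scores $\sigma(\s_i;\x)\in[0,1]$. Production costs are zero except in Proposition~\ref{prop:cost}.

\item \textbf{Rewards.} A mechanism pays $M(\sigma_i;\sigma_{-i})\in[0,1]$ for a score $\sigma_i$ that faces the multiset $\sigma_{-i}$ of competing scores. Creator $i$'s utility $u_i(\s)$ is her reward averaged over users.

\item \textbf{Welfare.} An \emph{attention profile} is a sequence $1\ge r_1\ge r_2\ge\dots\ge0$ with $r_1>0$. We write $w(k)=r_1+\dots+r_k$. The profile is \emph{top-$K$} if $r_{K+1}=0$, and \emph{flat top-$K$} if also $r_1=\dots=r_K=1$. Welfare is $W(\s)=\EE_{\x}\sum_{k\le n}r_k\sigma_{(k)}(\x)$, where $\sigma_{(k)}$ is the $k$-th largest score. The \emph{efficiency} of a possibly random profile $\s$ is $\EE\, W(\s)/\sup_{\s'}W(\s')$, where we assume that the supremum is positive.
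\end{enumerate}

We abbreviate Nash equilibrium, pure Nash equilibrium and coarse correlated equilibrium by NE, PNE and CCE. A CCE is a distribution over profiles under which no creator gains in expectation by switching to a fixed action. Every NE is a CCE. Without costs, rescaling the user masses, the rewards or $r$ changes neither equilibria nor efficiency, so we do not normalize them.

\begin{definition}[\citealp{yao2023rethinking}]
The class $\MM$ consists of the mechanisms with the following properties.
\begin{itemize}
\item Normality: $M(0;\sigma_{-i})=0$ and $M(1;\{0,\dots,0\})>0$.
\item Fairness: within a score profile, a higher score earns at least as much as a lower one.
\item Negative externality: $M(\sigma_i;\sigma_{-i})$ is nonincreasing in each competing score.
\item Monotonicity: $\sum_iM(\sigma_i;\sigma_{-i})$ is nondecreasing in each score.
\end{itemize}
\end{definition}

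Let $M\in\MM$, and suppose that $k$ creators have score $1$ with a user and the rest have score $0$. We call $k$ the user's \emph{load}. Let $f_k$ be the reward of each of the $k$ creators, and let $T_k=kf_k$, with $T_0=0$. The axioms give
\begin{equation}\label{eq:adm}
f_1\ge f_2\ge\cdots\qquad\text{and}\qquad 0<T_1\le T_2\le\cdots .
\end{equation}
We call a sequence $f$ \emph{admissible} if it satisfies \eqref{eq:adm}. All our bad environments are finite and have scores in $\{0,1\}$. They therefore induce congestion games, which have a PNE \citep{rosenthal1973}.

\paragraph{The research question.} What is the largest efficiency that a mechanism in $\MM$ can guarantee at equilibrium? The mechanism may depend on $r$ and $n$. Constants in $O(1/n)$ terms depend only on $K$.

\section{The Exact Limit of Monotone Mechanisms under Top-$K$ Attention}

We begin with flat attention. Let $\pi_j=K^j/j!$ and define
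\begin{equation}\label{eq:gamma}
\gamma_K=1-\max_{1\le a\le K}\frac{\pi_{a-1}}{\pi_0+\pi_1+\dots+\pi_a}.
\end{equation}

\begin{theorem}\label{thm:flat}
Let attention be flat top-$K$.
\begin{enumerate}
\item Let $K\neq2$ and let $n$ be large. There is an environment with $n$ creators in which, under every $M\in\MM$, each creator has a strictly dominant action. The resulting unique NE has efficiency at most $\gamma_K+O(1/n)$. For $K=2$ there are two environments, and each $M\in\MM$ has this property in at least one of them.
\item There is an $M\in\MM$ under which every CCE of every environment has efficiency at least $\gamma_K$.
\item We have $1-\frac{(K+1)^2}{4K^2}\le\gamma_K\le\frac34-\frac1{4(K+1)}$. In particular, $\gamma_K\to3/4$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:flat}. For $K=2$ it also gives a single environment that holds every mechanism to $361/601+O(1/n)$, slightly above $\gamma_2=3/5$. Thus the bound $K/(K+1)$ improves for every $K\ge2$, even against a platform that chooses its mechanism after seeing the environment.

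The theorem of Yao et al.\ covers every top-$K$ profile, and it uses an environment of the following simple kind.

\begin{definition}[Topic environments]
In a \emph{topic environment}, users are distributed arbitrarily over the unit basis vectors of $\mathbb R^d$, called topics. Every creator may choose any one topic, and scores are inner products.
\end{definition}

For $\delta>0$, set $U_\delta(0)=0$ and
\begin{equation}\label{eq:U}
U_\delta(b)=\min_{0\le a<b}\Big\{(1+\delta)U_\delta(a)+\delta\,\frac{b-a}{a+1}\Big\},\qquad b\ge1.
\end{equation}
By induction, $U_\delta(K)$ is continuous and strictly increasing in $\delta$, and lies in $[\delta,K\delta]$. Let $\delta_K$ be the solution of $U_\delta(K)=1$, and put $\kappa_K=1/(1+\delta_K)$. For example, $\kappa_1=1/2$, $\kappa_2=2/3$ and $\kappa_3=1/\sqrt2$.

\begin{theorem}\label{thm:uniform}
Let $K\ge1$.
\begin{enumerate}
\item For every top-$K$ profile and all large $n$, there is a topic environment with $n$ creators in which every PNE under every $M\in\MM$ has efficiency at most $\kappa_K+O(1/n)$. After some creators are restricted to one topic each, the same bound holds and the NE is unique.
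\item There is a top-$K$ profile and an $M\in\MM$ under which every PNE of every topic environment has efficiency at least $\kappa_K$.
\item We have $\kappa_K\le1-\frac1{2\ln K+5}$. Moreover, $\kappa_K<\frac K{K+1}$ for all $K\ge3$.
\item For large $K$, there is a top-$K$ profile and an $M\in\MM$ under which every CCE of every environment has efficiency at least $1-\frac{1}{2\ln K-2\ln\ln K-16}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. By parts 1 and 2, $\kappa_K$ is the optimal replacement for $K/(K+1)$ in topic environments. By parts 1, 3 and 4, the loss that can be forced for every top-$K$ profile is $(1+o(1))/(2\ln K)$, whether we allow only topic environments or all environments.

\section{Optimal Monotone Mechanisms for Arbitrary Attention}

All our positive results use the backward rewarding mechanisms with constant weights of \citet{yao2023rethinking}. For a nonincreasing sequence $f$, they can be written as
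\[
M[f](\sigma_i;\sigma_{-i})=\int_0^{\sigma_i}f_{N(t)}\,dt,\qquad N(t)=|\{j:\sigma_j\ge t\}|.
\]
The Shapley mediator is the case $f_k=1/k$.

\begin{lemma}\label{lem:suff}
Let $(f_k)_{k\ge1}$ be admissible and let $0<\gamma\le1$. Then $M[f]\in\MM$, after rescaling so that $f_1\le 1$, and the following hold.
\begin{enumerate}
\item Every CCE of every environment has efficiency at least $\gamma$ if
\begin{equation}\label{eq:smooth}
\gamma w(b)\le w(a)-T_a+bf_{a+1}\qquad\text{for all integers }a,b\ge0.
\end{equation}
\item Every PNE of every topic environment has efficiency at least $\gamma$ if
\begin{equation}\label{eq:topic}
\gamma w(b)-w(a)\le\begin{cases}(b-a)f_{a+1}&\text{for all }b>a\ge0,\\ (b-a)f_a&\text{for all }a>b\ge0.\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:suff}.

\subsection{The Optimal Guarantees}

For topic environments, define
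\begin{equation}\label{eq:tau}
\tau(r)=\inf\frac{(b-a)\,c\,w(c)+(c-d)(a+1)\,w(a)}{(b-a)\,c\,w(d)+(c-d)(a+1)\,w(b)},
\end{equation}
where the infimum is over integers with $0\le a<b$, $0\le d<c$ and $a<c$.

For general environments, a \emph{chain} consists of integers $0=a_0<a_1<\dots<a_m$ and $b_0,\dots,b_{m-1}\ge1$, where $m\ge1$. We set $b_m=0$, $\theta_0=1$ and $\theta_{j+1}=\theta_jb_j/(a_j+1)$, and define
\begin{equation}\label{eq:Gamma}
\Gamma(r)=\inf_{\text{chains}}\frac{\sum_{j=0}^m\theta_jw(a_j)}{\sum_{j=0}^m\theta_jw(b_j)}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $r$ be any attention profile and let $\eta>0$.
\begin{enumerate}
\item There is a topic environment in which every PNE under every $M\in\MM$ has efficiency at most $\tau(r)+\eta$. Under some $M[f]\in\MM$, every PNE of every topic environment has efficiency at least $\tau(r)$.
\item There is an environment with a profile of efficiency at most $\Gamma(r)+\eta$ that is a PNE under every $M\in\MM$. Under some $M[f]\in\MM$, every CCE of every environment has efficiency at least $\Gamma(r)$.
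\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:general}, constructs both mechanisms.

\subsection{Notes on the Scope of the Results}\label{sec:scope}

For flat attention, Theorem~\ref{thm:flat} shows that the value $\Gamma(r)=\gamma_K$ can be forced at a unique equilibrium. This is false for general $r$. For $r_k=1/k$, the chain $a=(0,1,2)$, $b=(1,1,0)$ gives $\Gamma(r)\le7/8$. Yet $M[r]$ is monotone for this profile, and $W$ is a potential of the game under $M[r]$ \citep[Theorem~2]{yao2023rethinking}. Hence every finite environment has an optimal PNE.

Our positive results also need the assumption of zero costs. In the full model, a production cost is subtracted from the creator's utility and from welfare. Monotone mechanisms then guarantee no constant fraction, even if creators may abstain.

\begin{proposition}\label{prop:cost}
Let attention be flat top-$K$, and let $n>K$. For every $M\in\MM$ there is an environment with costs in which each creator has a free action with all scores zero, the optimal welfare is positive, and every PNE has efficiency at most $K/n$.
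\end{proposition}

The proof is in Appendix~\ref{app:cost}.

\section{Numerical Comparison}

Table~\ref{tab} evaluates the bounds. The last row shows the optimal worst-equilibrium guarantee for flat attention and binary scores when monotonicity is not required \citep[Lemma~1]{chandan2021}. The gap between the last two rows is therefore due to monotonicity, and it tends to $1/4$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccccc}
$K$&1&2&3&4&5&10&$\infty$\\\hline
$K/(K+1)$, previous bound&.500&.667&.750&.800&.833&.909&1\\
$\kappa_K$, every top-$K$ profile&.500&.667&.707&.740&.768&.817&1\\
$\gamma_K$, flat attention&.500&.600&.647&.662&.681&.709&$3/4$\\\hline
$1-K^Ke^{-K}/K!$&.632&.729&.776&.805&.825&.875&1
\end{tabular}
\caption{Limits on the efficiency of $\MM$ (first three rows) and the unconstrained benchmark.}\label{tab}
\end{table}

\section{Conclusion}

Longer lists do not remove the cost of monotone rewards. With flat attention, the worst-case loss exceeds one quarter for every $K$, and equilibrium selection does not reduce it. With the most favorable attention weights it decays only like $1/(2\ln K)$.

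We have not determined the best-equilibrium guarantee over all environments for a given non-flat profile. For finite environments, Theorem~\ref{thm:general} places it between $\Gamma(r)$ and $\tau(r)$, and Section~\ref{sec:scope} shows that it can exceed $\Gamma(r)$.

\begin{thebibliography}{99}\small
\bibitem[Ben-Porat and Tennenholtz(2018)]{benporat2018} O.~Ben-Porat and M.~Tennenholtz. A game-theoretic approach to recommendation systems with strategic content providers. \emph{NeurIPS}, 2018.
\bibitem[Chandan et~al.(2021)]{chandan2021} R.~Chandan, D.~Paccagnan, and J.~R. Marden. Tractable mechanisms for computing near-optimal utility functions. arXiv:2102.04542, 2021.
\bibitem[Christodoulou and Gairing(2016)]{christodoulou2016} G.~Christodoulou and M.~Gairing. Price of stability in polynomial congestion games. \emph{ACM Trans. Econ. Comput.}, 2016.
\bibitem[Christodoulou and Koutsoupias(2005)]{christodoulou2005} G.~Christodoulou and E.~Koutsoupias. On the price of anarchy and stability of correlated equilibria of linear congestion games. \emph{ESA}, 2005.
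\bibitem[Gairing(2009)]{gairing2009} M.~Gairing. Covering games: Approximation through non-cooperation. \emph{WINE}, 2009.
\bibitem[Golrezaei et~al.(2026)]{golrezaei2026} N.~Golrezaei, M.~Hajiaghayi, and S.~Shin. Optimal contest beyond convexity. arXiv:2604.04844, 2026.
\bibitem[Hron et~al.(2023)]{hron2023} J.~Hron, K.~Krauth, M.~I. Jordan, N.~Kilbertus, and S.~Dean. Modeling content creator incentives on algorithm-curated platforms. \emph{ICLR}, 2023.
\bibitem[Jagadeesan et~al.(2023)]{jagadeesan2023} M.~Jagadeesan, N.~Garg, and J.~Steinhardt. Supply-side equilibria in recommender systems. \emph{NeurIPS}, 2023.
\bibitem[Kleinberg and Oren(2011)]{kleinberg2011} J.~Kleinberg and S.~Oren. Mechanisms for (mis)allocating scientific credit. \emph{STOC}, 2011.
\bibitem[Marden and Roughgarden(2014)]{marden2014} J.~R. Marden and T.~Roughgarden. Generalized efficiency bounds in distributed resource allocation. \emph{IEEE Trans. Autom. Control}, 2014.
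\bibitem[Marden and Wierman(2013)]{marden2013} J.~R. Marden and A.~Wierman. Overcoming the limitations of utility design for multiagent systems. \emph{IEEE Trans. Autom. Control}, 2013.
\bibitem[Ohayon et~al.(2026)]{ohayon2026} S.~Ohayon, B.~Taitler, and O.~Ben-Porat. Content creation with spillovers: An incentive design approach. arXiv:2603.14372, 2026.
\bibitem[Paccagnan et~al.(2020)]{paccagnan2020} D.~Paccagnan, R.~Chandan, and J.~R. Marden. Utility design for distributed resource allocation, Part I: Characterizing and optimizing the exact price of anarchy. \emph{IEEE Trans. Autom. Control}, 2020. arXiv:1807.01333.
\bibitem[Ramaswamy et~al.(2017)]{ramaswamy2017} V.~Ramaswamy, D.~Paccagnan, and J.~R. Marden. Multiagent maximum coverage problems: The trade-off between anarchy and stability. arXiv:1710.01409, 2017.
\bibitem[Rosenthal(1973)]{rosenthal1973} R.~W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Int. J. Game Theory}, 1973.
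\bibitem[Roughgarden(2015)]{roughgarden2015} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{J. ACM}, 2015.
\bibitem[Vetta(2002)]{vetta2002} A.~Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. \emph{FOCS}, 2002.
\bibitem[Yao et~al.(2023a)]{yao2023bad} F.~Yao, C.~Li, D.~Nekipelov, H.~Wang, and H.~Xu. How bad is top-$K$ recommendation under competing content creators? arXiv:2302.01971, 2023.
\bibitem[Yao et~al.(2023b)]{yao2023rethinking} F.~Yao, C.~Li, K.~A. Sankararaman, Y.~Liao, Y.~Zhu, Q.~Wang, H.~Wang, and H.~Xu. Rethinking incentives in recommender systems: Are monotone rewards always beneficial? arXiv:2306.07893, 2023.
\bibitem[Yao et~al.(2024)]{yao2024user} F.~Yao et al. User welfare optimization in recommender systems with competing content creators. arXiv:2404.18319, 2024.
\end{thebibliography}

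\appendix
\section{Supplementary Material}

\subsection{Proof of Lemma~\ref{lem:suff}}\label{app:suff}

Normality and fairness are immediate. Negative externality holds because $f$ is nonincreasing. The total reward is $\int_0^1T_{N(t)}\,dt$, which is monotone because $T$ is nondecreasing. Note also that a user's welfare is $\int_0^1w(N(t))\,dt$.

For part 1, take profiles $\s,\s'$. Let $a=a(\x,t)$ and $b=b(\x,t)$ count the scores for user $\x$ that are at least $t$ under $\s$ and $\s'$ respectively. A unilateral deviation from $\s$ raises the count to at most $a+1$. Hence \eqref{eq:smooth} gives
\[
\sum_i\big(u_i(\s_i',\s_{-i})-u_i(\s)\big)\ge\EE_{\x}\int_0^1(bf_{a+1}-T_a)\,dt\ge\gamma W(\s')-W(\s).
\]
The left side has nonpositive expectation when $\s$ is drawn from a CCE.

For part 2, let topic $e$ have mass $\mu_e$, load $a_e$ at a PNE, and load $b_e$ at an optimum. Put $\rho=\max_e\mu_ef_{a_e+1}$. If $a_e\ge1$, then $\mu_ef_{a_e}\ge\rho$, by the equilibrium condition and $f_{a_e}\ge f_{a_e+1}$. So \eqref{eq:topic} gives $\mu_e(\gamma w(b_e)-w(a_e))\le\rho(b_e-a_e)$ for every $e$. The right sides sum to zero. \qed

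\subsection{Proof of Theorem~\ref{thm:flat}}\label{app:flat}

We use the following construction.

\begin{definition}[Layers]\label{def:layer}
Take $N$ \emph{flexible} creators, each with two actions $\alpha_i,\beta_i$. A \emph{layer} of type $(a,b)$ and mass $\theta$ has one user for each ordered pair $(A,B)$ of disjoint subsets of $[N]$ with $|A|=a$ and $|B|=b$. These users share the mass $\theta$ equally. For user $(A,B)$, action $\alpha_i$ scores $1$ if $i\in A$, action $\beta_i$ scores $1$ if $i\in B$, and all other scores are $0$.
\end{definition}

These scores are inner products if users are represented by basis vectors and actions by $0/1$ vectors.

\paragraph{Part 1, step 1: reduction to an inequality in one variable.}
Fix $1\le a\le K$ and positive numbers $\theta_0,\dots,\theta_{a-1},z_0$ that depend only on $K$. Take $N=n-2K$ flexible creators and, for each $j<a$, a layer of type $(j,K)$ and mass $\theta_j$. Add a \emph{trend} user of mass $z=z_0+O(1/n)$, to be fixed below. For this user every $\alpha_i$ scores $1$ and every $\beta_i$ scores $0$. The remaining $2K$ creators have a single action, which scores $1$ for the trend user only. Comparing with the all-$\beta$ profile, we see that the all-$\alpha$ profile has efficiency at most
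\begin{equation}\label{eq:ratio}
\frac{Kz_0+\sum_{j<a}j\theta_j}{Kz_0+K\sum_{j<a}\theta_j}+O(1/n).
\end{equation}

Fix $M\in\MM$, and write $T=T_{2K}$ and $f(k)=f_k$. Monotonicity gives
\begin{equation}\label{eq:fb}
f_k\le\frac Tk,\quad f_k-f_{k+1}\le\frac{T}{k(k+1)}\quad(k\le2K),\qquad\quad f_k\ge\frac Tk\quad(k\ge2K).
\end{equation}
For $p\in[0,1]$ and $q=1-p$, define, with independent binomial variables,
\[
G(p)=\sum_{j<a}\theta_j\Big[K\,\EE f\big(1+\Bin(j,q)+\Bin(K-1,p)\big)-j\,\EE f\big(1+\Bin(j-1,q)+\Bin(K,p)\big)\Big].
\]
The second term is omitted for $j=0$. We claim that $z$ can be chosen, independently of $M$, so that every $\alpha_i$ is strictly dominant whenever
\begin{equation}\label{eq:key}
qG(p)\le z_0T\qquad\text{for all }p\in[0,1].
\end{equation}

Suppose that a fraction $p$ of the flexible creators other than $i$ play $\beta$. In layer $j$, the users with $i\in B$ have mass $\theta_jK/N$, and those with $i\in A$ have mass $\theta_jj/N$. For a random such user, the other members of $A\cup B$ are a sample of fewer than $2K$ creators drawn without replacement. Sampling with replacement changes its law by $O(1/N)$ in total variation, and all rewards involved lie in $[0,T]$. If $i$ plays $\alpha_i$, the trend load is $2K+1+q(N-1)\le Nq'$, where $q'=q+(2K+1)/N$. Thus \eqref{eq:fb} gives
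\[
N\big(u_i(\beta_i,\s_{-i})-u_i(\alpha_i,\s_{-i})\big)\le G(p)+\frac{CT}N-\frac{zT}{q'},\qquad |G(p)|\le CT,
\]
where $C$ depends only on $K$. By \eqref{eq:key}, $q'(G(p)+CT/N)\le(z_0+C'/N)T$ for some $C'>0$ depending only on $K$. Taking $z=z_0+2C'/N$ proves the claim.

\paragraph{Part 1, step 2: the case $K\ne2$.}
Let $a$ be the smallest maximizer in \eqref{eq:gamma}, and take $\theta_j=\pi_j$ and $z_0=\pi_a$. Since $j\pi_j=K\pi_{j-1}$, we have $\sum_{j<a}(K-j)\pi_j=K\pi_{a-1}$. So \eqref{eq:ratio} equals $\gamma_K+O(1/n)$, and it remains to prove \eqref{eq:key}. For $K=1$ we have $G=f_1\le T$, which suffices.

Let $K\ge3$. The sequence $\pi_0,\dots,\pi_K$ is nondecreasing and $\pi_0+\pi_1\le\pi_2$, so $\sum_{j<K}\pi_j\le(K-1)\pi_K$. Because $\pi_{K-1}/\pi_{K-2}=K/(K-1)$, this says that the fraction in \eqref{eq:gamma} is no larger at $K$ than at $K-1$. Therefore $a\le K-1$.

Put $X_j=\Bin(j,q)+\Bin(K-1,p)$. The subtracted term of layer $j+1$ in $G$ equals $K\pi_j\EE[qf(1+X_j)+pf(2+X_j)]$. Pairing it with the positive term of layer $j$ gives
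\[
\frac{G(p)}K=\pi_{a-1}\EE f(1+X_{a-1})+p\sum_{j=0}^{a-2}\pi_j\EE\big[f(1+X_j)-f(2+X_j)\big].
\]
Apply \eqref{eq:fb} and the identities
\[
\frac1{k+1}=\int_0^1(1-t)^kdt,\qquad\frac1{(k+1)(k+2)}=\int_0^1t(1-t)^kdt,
\]
together with $\EE(1-t)^{X_j}=(1-qt)^j(1-pt)^{K-1}$. This yields
\[
\frac{G(p)}{KT}\le\int_0^1(1-pt)^{K-1}\Big[\pi_{a-1}(1-qt)^{a-1}+pt\sum_{j=0}^{a-2}\pi_j(1-qt)^j\Big]dt.
\]
We may assume $q>0$. For $y\in[0,1]$, define
\[
x(y)=\min\{1,py/q\},\qquad\psi(y)=1-(1-x(y))^{K-1},\qquad I_j=\int_0^1\psi(y)(1-y)^jdy.
\]
Then $\psi=x\sum_{k=0}^{K-2}(1-x)^k\ge(K-1)x(1-x)^{K-1}$. Substitute $y=qt$, so that $pt=x(y)$, and extend the integral of the nonnegative integrand from $[0,q]$ to $[0,1]$. We obtain
\begin{equation}\label{eq:I}
\frac{qG(p)}{KT}\le\pi_{a-1}\Big(\frac1a-I_{a-1}\Big)+\frac1{K-1}\sum_{j=0}^{a-2}\pi_jI_j.
\end{equation}

The function $\psi$ is concave with $\psi(0)=0$, so $\psi(y)/y$ is nonincreasing. Let $Y_j$ be the second smallest of $j+2$ independent uniform variables on $[0,1]$. Its density is $(j+1)(j+2)y(1-y)^j$, and hence
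\[
\pi_jI_j=K^{-2}\,\pi_{j+2}\;\EE\big[\psi(Y_j)/Y_j\big].
\]
The expectation is nondecreasing in $j$, because $Y_j$ decreases stochastically. The factor $\pi_{j+2}$ is nondecreasing for $j\le a-1$, because $a+1\le K$. So each of the $a-1\le K-1$ terms of the sum in \eqref{eq:I} is at most $\pi_{a-1}I_{a-1}$. It follows that $qG(p)\le KT\pi_{a-1}/a=\pi_aT$, which is \eqref{eq:key}.

\paragraph{Part 1, step 3: the case $K=2$.}
Take $a=2$ and let $\varphi=f_1/T\in(0,1]$. Expanding the definition gives
\[
G(p)=2\theta_0(qf_1+pf_2)+\theta_1\big[(2pq-q^2)f_1+(2-6pq)f_2+(2pq-p^2)f_3\big].
\]
Since $2-6pq>0$, $f_2\le T/2$ and $0\le f_3\le T/3$, we have
\begin{equation}\label{eq:two}
G(p)/T\le\theta_0(2q\varphi+p)+\theta_1\big[(2pq-q^2)\varphi+1-\tfrac73pq\big].
\end{equation}
As $q(1+p+p^2)\le1$, it suffices to bound the right side by $z_0(1+p+p^2)$. We use the triples $(\theta_0,\theta_1,z_0)=(1,2,2)$ and $(5,18,12)$. Both make \eqref{eq:ratio} equal to $3/5+O(1/n)$.

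If $\varphi\le17/18$, use $(1,2,2)$. The right side of \eqref{eq:two} is $2+p+(6\varphi-\frac{14}3)pq\le2+2p$.

If $\varphi\ge17/18$, use $(5,18,12)$. The difference between $12(1+p+p^2)$ and the right side of \eqref{eq:two} is affine in $\varphi$. It equals $24p^2-13p+2$ at $\varphi=1$, and $21p^2-\frac{86}9p+\frac{14}9$ at $\varphi=17/18$. Both quadratics have negative discriminant, so the difference is positive. This completes part 1.

For a single environment, take $(1,2,2+\frac1{120})$. For all $\varphi\le1$, the right side of \eqref{eq:two} exceeds $2(1+p+p^2)$ by at most $(p-10p^2)/3\le1/120$. So \eqref{eq:key} holds, and \eqref{eq:ratio} equals $361/601+O(1/n)$.

\paragraph{Part 2.}
Let $\eps=1-\gamma_K$ and let $m$ be a maximizer in \eqref{eq:gamma}. For $0\le k\le K$, define
\[
S_k=\frac{\pi_0+\dots+\pi_k}{\pi_k}=\sum_{j\ge0}\binom kj\frac{j!}{K^j},\qquad Q_k=k-\eps K(S_k-1).
\]
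Then $\eps=\max_kk/(KS_k)$, so $Q_k\le\eps K$, with equality at $k=m$. The sequence $S_k$ is convex, so $Q_k$ is concave, and $Q_0=0$. The identity $S_{k+1}=1+(k+1)S_k/K$ gives $Q_{k+1}/(k+1)=1-\eps S_k$. Therefore
\begin{equation}\label{eq:Q}
k-Q_k+\frac K{k+1}Q_{k+1}=\gamma_KK\qquad(0\le k<K).
\end{equation}
Our mechanism is $M[f]$ with
\[
T_k=Q_{\min(k,m)},\qquad f_k=T_k/k.
\]
The sequence $T$ is concave and nondecreasing, with $T_0=0<T_1$. Hence $f$ is admissible.

We check \eqref{eq:smooth} for $w(k)=\min(k,K)$. Both sides are affine in $b$ on $[0,K]$, and only the right side grows beyond $K$. So it is enough to treat $b=0$ and $b=K$. For $b=0$, we have $T_a\le\min(a,m)\le w(a)$. For $b=K$ there are three cases.
\begin{itemize}
\item If $a<m$, the condition is \eqref{eq:Q}.
\item If $m\le a<K$, concavity gives $\eps K-Q_{a+1}\ge\eps K-Q_a\ge0$. Since $K/(a+1)\ge1$, replacing both $Q_a$ and $Q_{a+1}$ by $\eps K$ does not decrease the left side of \eqref{eq:Q}.
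\item If $a\ge K$, then already $w(a)-T_a=\gamma_KK$.
\end{itemize}
Lemma~\ref{lem:suff} now applies.

\paragraph{Part 3.}
Use \eqref{eq:Q} at $k=m-1$, with $Q_m=\eps K\ge Q_{m-1}$. It gives $\eps K^2\le m(K+1-m)\le(K+1)^2/4$. In the other direction, for $1\le k\le K$ we have $S_{k-1}\le\sum_{j\ge0}(\frac{k-1}K)^j=\frac K{K+1-k}$, and so $S_k\le\frac{K+1}{K+1-k}$. Taking $k=\lceil K/2\rceil$ gives
\[
\eps\ge\frac{k(K+1-k)}{K(K+1)}\ge\frac{K+2}{4(K+1)}.
\]
This is the claimed upper bound on $\gamma_K$. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

In parts 1--3, write $\delta=\delta_K$ and $U=U_\delta$.

\paragraph{Part 1.}
Scale $r$ so that $w(K)=1$. There are integers $0\le a<b\le K$ with
\begin{equation}\label{eq:ab}
w(b)\ge(1+\delta)w(a)+\delta\frac{b-a}{a+1}.
\end{equation}
Otherwise, induction in \eqref{eq:U} would give $w(b)<U(b)$ for $1\le b\le K$, which is false at $b=K$.

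Take $m=\lfloor(n-K)/b\rfloor$ niche topics, each of mass $a+1$, and one trend topic of mass $L+1$, where $L=n-ma$. For large $n$ we have $L\ge a+1$, so
\begin{equation}\label{eq:move}
(L+1)f_L>T_L\ge T_{a+1}=(a+1)f_{a+1}.
\end{equation}
Suppose that more than $ma$ creators choose niches. Then some niche has load at least $a+1$, and the trend has load at most $L-1$. By \eqref{eq:adm} and \eqref{eq:move}, a creator in that niche gains by moving to the trend. So at most $ma$ creators choose niches in a PNE. By concavity of $w$, its welfare is at most $L+1+m(a+1)w(a)$.

Placing $b$ creators in each niche and the rest on the trend gives welfare $L+1+m(a+1)w(b)$. Since $L+1=m(b-a)+O(1)$, inequality \eqref{eq:ab} bounds the efficiency by
\[
\frac{b-a+(a+1)w(a)}{b-a+(a+1)w(b)}+O(1/n)\le\frac1{1+\delta}+O(1/n).
\]
Now restrict $a$ creators to each niche. By \eqref{eq:move}, the trend is strictly dominant for the other $L$ creators. The comparison profile is still feasible, so the same bound holds.

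\paragraph{Part 2.}
Let $a$ attain the minimum in \eqref{eq:U} at $b$. Using the same $a$ at $b+1$ and at $b-1$ gives
\[
U(b+1)-U(b)\le\frac\delta{a+1}\le U(b)-U(b-1).
\]
(If $a=b-1$, the second inequality follows from $(1+\delta)U(a)\ge U(a)$.) So $U$ is concave and $U(b)-U(b-1)\ge\delta/b$. Hence $w=\min(U,1)$ comes from a top-$K$ profile with $r_k\ge\delta/k$ for $k\le K$. It satisfies
\begin{equation}\label{eq:up}
w(b)\le(1+\delta)w(a)+\delta\frac{b-a}{a+1}\qquad(0\le a<b),
\end{equation}
by \eqref{eq:U} if $a<K$ and trivially otherwise.

For $b<a$ we have $(1+\delta)w(a)-w(b)\ge\delta(a-b)/a$. This follows from $r_a\ge\delta/a$ if $a\le K$, and from $w(a)=1$ otherwise. Dividing these inequalities by $1+\delta$ gives \eqref{eq:topic} with $\gamma=\kappa_K$ and $f_k=\kappa_K\delta/k$. Thus the Shapley mediator has the required guarantee.

\paragraph{Part 3.}
For $K\ge3$, choosing $a=1$ in \eqref{eq:U} gives $U_{1/K}(K)\le\frac{K+1}{2K}+\frac1{K^2}<1$. Hence $\delta>1/K$ and $\kappa_K<K/(K+1)$.

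The function $h(\lambda)=\lambda\ln\lambda-\lambda+1$ maps $[1,e]$ increasingly onto $[0,1]$. Put $\Psi(v)=\int_0^vdy/h^{-1}(y)$. Then $\Psi$ is concave, and $\Psi(1)=\int_1^e\frac{\ln\lambda}\lambda d\lambda=\frac12$.

Let $w$ be as in part 2. Given an integer $1\le x\le K$, set $\lambda=h^{-1}(w(x-1))$, $x'=\lfloor\lambda x\rfloor+1$ and $t=x'/x$. Then $1<t/\lambda\le1+1/x$. Concavity of $\Psi$ and \eqref{eq:up} give
\begin{align*}
\Psi(w(x'-1))-\Psi(w(x-1))&\le\frac\delta\lambda\big(h(\lambda)+t-1\big)=\delta\Big(\ln t+\frac t\lambda-1-\ln\frac t\lambda\Big)\\
&\le\delta\Big(\ln\frac{x'}x+\frac1x-\ln\Big(1+\frac1x\Big)\Big).
\end{align*}
Iterate $x\mapsto x'$ from $x=1$ until the value exceeds $K$. The last value is at most $eK+1$. The series $\sum_{x\ge1}(\frac1x-\ln(1+\frac1x))$ has positive terms and sums to Euler's constant, which is below $0.58$. Summing over the iteration gives
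\[
\tfrac12\le\delta\big(\ln(eK+1)+0.58\big)\le\delta(\ln K+2).
\]
Therefore $1-\kappa_K=1/(1+1/\delta)\ge1/(2\ln K+5)$.

\paragraph{Part 4.}
Now let $1/\delta=2\ln K-2\ln\ln K-17$, with $K$ large enough that $0<\delta\le1/4$. Let $A=\lceil3/\delta\rceil$ and $f_k=\delta/\max(k,A)$. This sequence is admissible. For $\lambda\ge1$, put $g(\lambda)=h(\lambda)+\delta(\lambda-1)$, so that $g'(\lambda)=\ln\lambda+\delta$. For $v\le1$, put $\xi(v)=g^{-1}(\max\{v-4\delta,0\})\in[1,e]$. Define a profile recursively by
\[
\lambda_k=\xi(w(k-1)),\qquad r_k=\min\{\lambda_kf_k,\ 1-w(k-1)\}.
\]

\emph{The profile is nonincreasing.} For $k\le A$ we have $\lambda_k=1$ and $r_k=\delta/A$. For $k\ge A$,
\[
\delta(\lambda_{k+1}-\lambda_k)\le g(\lambda_{k+1})-g(\lambda_k)\le r_k\le\delta\lambda_k/k,
\]
so $\lambda_{k+1}/(k+1)\le\lambda_k/k$. Both terms in the minimum defining $r_k$ are therefore nonincreasing.

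\emph{The profile is top-$K$.} Since $\sum_kf_k=\infty$, there is a first index $K'$ with $w(K')=1$. For $k<K'$ we have $r_k=\lambda_kf_k$. Since $r_k\le\delta$, we also have $\xi(v-\delta)\le\lambda_k$ for $v\in[w(k-1),w(k)]$. Hence
\[
\delta\ln\frac{K'}{A+1}\le\sum_{k=A+1}^{K'-1}\frac{r_k}{\lambda_k}\le\int_0^1\frac{dv}{\xi(v-\delta)}\le5\delta+\int_1^e\frac{g'(\lambda)}\lambda d\lambda=\frac12+6\delta.
\]
It follows that $K'\le(4/\delta)e^{6+1/(2\delta)}\le8e^{-5/2}K<K$.

\emph{The guarantee.} We claim that for all $a,b\ge0$,
\begin{equation}\label{eq:claim}
w(b)\le(1+\delta)w(a)-T_a+bf_{a+1}.
\end{equation}
If $a<A$, this holds because $T_a=w(a)$ and $w(b)\le br_1=bf_{a+1}$. If $a\ge K'$, it holds because $T_a=\delta$ and $w(a)=1$.

Let $A\le a<K'$. Then $w(a)\ge\delta$, and we must show that
\[
D(b):=w(b)-w(a)-\delta\Big(\frac b{a+1}-1\Big)\le\delta w(a).
\]
The increments $D(b)-D(b-1)=r_b-\delta/(a+1)$ are positive for $b\le a$ and eventually negative. So $D$ is maximized either at $b=a$ or at some $b>a$ with $r_b>\delta/(a+1)$. In the first case, $D(a)=\delta/(a+1)\le\delta^2\le\delta w(a)$.

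In the second case, $r_b\le e\delta/b$ shows that $t=b/(a+1)$ lies in $[1,e)$. Since $\sum_{k=a+1}^b1/k\le\ln t+\delta/3$ and $\lambda_k$ is nondecreasing,
\[
w(b)-w(a)\le\delta(\lambda_b\ln t+\delta)\le3\delta.
\]
Also $\lambda\ln t-t+1\le h(\lambda)$, because the left side is largest at $t=\lambda$. Consequently
\[
D(b)\le\delta\big(h(\lambda_b)+\delta\big)\le\delta\max\{w(b)-3\delta,\ \delta\}\le\delta w(a).
\]
This proves \eqref{eq:claim}. Dividing by $1+\delta$ gives \eqref{eq:smooth} for the sequence $f/(1+\delta)$ and $\gamma=1-1/(1+1/\delta)$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

The tuple $(a,b,c,d)=(0,1,1,0)$ and the chain $a=(0,1)$, $b=(1,0)$ both have ratio $1$. Thus $\tau(r),\Gamma(r)\le1$.

\paragraph{The bad topic environment.}
There is nothing to prove if $\tau(r)=1$. Otherwise, fix a tuple in \eqref{eq:tau} with ratio $R<\min\{1,\tau(r)+\eta\}$, and a small $\zeta>0$. Take $b-a$ heavy topics of mass $c+\zeta$ and $c-d$ light topics of mass $a+1$. The number of creators is
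\[
n=(b-a)c+(c-d)a=(b-a)d+(c-d)b.
\]
If the average light load exceeds $a$, then some light topic has load at least $a+1$ and some heavy topic has load at most $c-1$. Moving from the first to the second is profitable, because $(c+\zeta)f_c>T_c\ge T_{a+1}$. So every PNE has average light load $y\le a$.

Extend $w$ piecewise linearly. By Jensen's inequality, the welfare of the PNE is at most
\[
V(y)=(c-d)(a+1)\,w(y)+(b-a)(c+\zeta)\,w\Big(\frac{n-(c-d)y}{b-a}\Big).
\]
The function $V$ is concave on $[0,b]$, and $V(b)$ is the welfare of a feasible profile. As $\zeta\to0$ we have $V(a)/V(b)\to R<1$. For small $\zeta$, concavity therefore gives $V(y)\le V(a)\le(\tau(r)+\eta)V(b)$.

\paragraph{The bad general environment.}
Given a chain, take $n\ge\max_j(a_j+b_j)$ flexible creators and, for each $j$, a layer of type $(a_j,b_j)$ and mass $\theta_j$ (Definition~\ref{def:layer}). In the all-$\alpha$ profile, each creator earns $\frac1n\sum_j\theta_jT_{a_j}$. A creator who switches to $\beta$ earns
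\[
\frac1n\sum_{j<m}\theta_jb_jf_{a_j+1}=\frac1n\sum_{j<m}\theta_{j+1}T_{a_j+1}\le\frac1n\sum_{j<m}\theta_{j+1}T_{a_{j+1}}.
\]
So the all-$\alpha$ profile is a PNE under every $M\in\MM$. Its welfare divided by that of the all-$\beta$ profile is the ratio in \eqref{eq:Gamma}.

The sequence $f_k=w(k)/(2k)$ is admissible and satisfies \eqref{eq:smooth} with $\gamma=1/2$. Indeed, $w(b)\le w(a)$ for $b\le a$, and $w(b)\le b\,w(a+1)/(a+1)$ for $b>a$. Lemma~\ref{lem:suff} and the two constructions then show that $\tau(r),\Gamma(r)\ge1/2$.

\paragraph{The optimal mechanism for topic environments.}
Let $\gamma=\tau(r)$, and define
\[
\underline f_k=\sup_{b\ge k}\frac{\gamma w(b)-w(k-1)}{b-k+1},\qquad\overline f_k=\min_{0\le d<k}\frac{w(k)-\gamma w(d)}{k-d},\qquad f_k=\inf_{c\ge1}\overline f_c\max\Big\{1,\frac ck\Big\}.
\]
Condition \eqref{eq:topic} says exactly that $\underline f_k\le f_k\le\overline f_k$ for all $k$. The upper bound follows by taking $c=k$.

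For the lower bound, concavity of $w$ gives $\underline f_k\le r_k\le r_c\le\overline f_c$ when $c<k$. When $c\ge k$, rearranging \eqref{eq:tau} with $a=k-1$ gives $k\underline f_k\le c\overline f_c$. Hence $f_k\ge\underline f_k$, and in particular $f_1\ge\gamma r_1>0$.

Each sequence $k\mapsto\max\{1,c/k\}$ is nonincreasing and becomes nondecreasing when multiplied by $k$. Both properties pass to the infimum, so $f$ is admissible. Lemma~\ref{lem:suff} completes part 1.

\paragraph{The optimal mechanism for all environments.}
Let $\gamma=\Gamma(r)$ and $H(d)=\sup_{b\ge1}(\gamma w(b)-d)/b$. The function $H$ is finite and nonincreasing. Define $T_0=0$ and
\[
d_a=w(a)-T_a,\qquad T_k=\max_{0\le a<k}(a+1)H(d_a),\qquad f_k=T_k/k.
\]
Then $T$ is nondecreasing and $T_1=\gamma r_1>0$. The inequality $f_{a+1}\ge H(d_a)$ is \eqref{eq:smooth} for all $b\ge1$.

Unrolling the recursion, with $\theta_j/\theta_{j+1}=(a_j+1)/b_j$, gives
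\[
T_k=\sup_{\text{chains with }a_m=k}\ \frac1{\theta_m}\sum_{j<m}\theta_j\big(\gamma w(b_j)-w(a_j)\big).
\]
By \eqref{eq:Gamma}, each expression on the right is at most $w(k)$. Hence $d_k\ge0$ for all $k$, which is \eqref{eq:smooth} for $b=0$.

It remains to show that $f$ is nonincreasing. Otherwise, let $a\ge1$ be the least index with $f_{a+1}>f_a$. Then $T_{a+1}>T_a$, so $f_{a+1}=H(d_a)>f_a\ge H(d_{a-1})$. This forces $d_a<d_{a-1}$, that is, $r_a<T_a-T_{a-1}$. By minimality of $a$, we have $T_a-T_{a-1}\le f_a$, and so $r_a<f_{a+1}$.

Whenever $k\ge a$ and $d_k\le d_a$, we have $f_{k+1}\ge H(d_k)\ge f_{a+1}$, and therefore
\[
d_{k+1}\le w(a)+(k+1-a)r_a-(k+1)f_{a+1}\le d_a-(k+1-a)(f_{a+1}-r_a).
\]
By induction this holds for every $k\ge a$. Then $d_k\to-\infty$, contradicting $d_k\ge0$. So $f$ is admissible, and Lemma~\ref{lem:suff} completes part 2. \qed

\subsection{Proof of Proposition~\ref{prop:cost}}\label{app:cost}

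Here users have total mass $1$, and $f_k\le1$ because rewards lie in $[0,1]$. Each creator either abstains or produces at cost $(1-\eta)K/n$, where $\eta>0$ is small.

Suppose that $f_K=1$. Take a single user, for whom every produced item scores $1$. Since $f_k\ge f_n\ge K/n$ for all $k\le n$, producing is strictly dominant. The equilibrium welfare is $\eta K$. Having exactly $K$ creators produce gives welfare at least $K(1-K/n)>0$, so the claim holds for small $\eta$.

Suppose that $f_K<1$. Let users be uniform over the $K$-subsets of $[n]$. Creator $i$'s item scores $1$ for the subsets containing $i$ and $0$ for the others. If $m$ creators produce, welfare is $m\eta K/n$. If $m\ge K$, each producer serves a user of load $K$, so her reward is at most $K/n-(1-f_K)/\binom nK$. For small $\eta$ this is below her cost. Hence $m<K$ in every PNE, while the optimum has $m=n$. \qed

\end{document}
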